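\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}

\title[Local finiteness in Chern's conjecture]{A short proof of local finiteness in Chern's conjecture with constant cubic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tan, Tang, Xie and Yan proved that closed embedded minimal hypersurfaces of $\Sph^{n+1}$ with constant $S=\tr A^2$ and constant $f_3=\tr A^3$ realize only finitely many values of $S$ in each bounded interval. We give a short proof. All these values are critical values of one functional, the mean of $S-2Hf_3/(n+S)$. The theorem then reduces to Sard's theorem for a real-analytic function of finitely many variables.
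\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. A \emph{hypersurface} will mean a smooth, closed, connected, embedded hypersurface $M$ of the unit sphere $\Sph^{n+1}\subset\R^{n+2}$. It separates the sphere, so it has a unit normal $\nu$. We write
\[
A=-d\nu,\qquad H=\tr A,\qquad S=\tr A^2,\qquad f_3=\tr A^3 .
\]

Chern's conjecture \cite{CdCK} asserts that the constant values of $S$ on closed minimal hypersurfaces, even immersed ones, form a discrete set. Simons \cite{Simons} excluded the values in $(0,n)$, Peng and Terng \cite{PT} found a gap above $n$, and Chang \cite{Chang} settled the case $n=3$. When $f_3$ is also constant, He, Xu and Zhao \cite{HXZ} settled $n=4$, and Ge, Tan, Yan and Zhang \cite{GTYZ} and Guan \cite{Guan} excluded $(n,2n)$. The best result on the whole value set in all dimensions is the following.

\begin{theorem}[Tan--Tang--Xie--Yan {\cite[Theorem 1.1]{TTXY}}]\label{A}
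For every $\Lambda\ge0$, the minimal hypersurfaces with constant $S$ and constant $f_3$ realize only finitely many values of $S$ in $[0,\Lambda]$.
\end{theorem}

Neither the topology nor the value of $f_3$ is fixed. To our knowledge, the proof in \cite{TTXY} is the only one so far. We give a simpler proof. At no extra cost it yields the following statement, which contains Theorem~\ref{A} and does not require $S$ to be constant.

\begin{theorem}\label{B}
Let $\Lambda\ge0$. Among all minimal hypersurfaces with $S\le\Lambda$ on which $f_3/(n+S)$ is a constant function, the mean of $S$ takes only finitely many values.
\end{theorem}

\subsection*{What is new}
There are two simplifications.

\emph{A variational principle replaces the study of the solution set.} It is shown in \cite{TTXY} that $S$ is constant along paths of solutions. To produce such paths, the solutions are described as a possibly singular analytic set, cut out by an obstruction map and two variance functionals, and curves are selected in this set. We show instead that every solution is a critical point, under \emph{all} variations, of
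\begin{equation}\label{Phi}
\Phi(M)=\frac1{\Vol M}\int_M\Big(S-\frac{2Hf_3}{n+S}\Big)\,d\mu .
\end{equation}
The solution set then never has to be described.

\emph{The smooth compactness theorem is not needed.} In \cite[Section 5]{TTXY} a smooth multiplicity-one limit is built from Howard's rolling theorem, an area bound, uniform local charts, Hausdorff and varifold convergence, regularity of weak solutions, a covering-degree argument and bootstrapping. We apply the Arzel\`a--Ascoli theorem to truncated signed distance functions. This writes the members of a subsequence as graphs over \emph{one of themselves}, and one Schauder estimate gives all the convergence we use.

\subsection*{Credit}
The integration by parts in Lemma~\ref{crit} is the one in \cite[Section 3]{TTXY}, and the use of real analyticity for this problem also comes from that paper. The variation formulas are classical; see Reilly \cite{Reilly}. Lemma~\ref{tube} is known (Howard \cite{Howard}; Duncan, Sire and Spruck \cite{DSS}), and we include a direct first-contact proof in the spirit of Frankel \cite{Frankel}. Counting critical values by reduction to finite dimensions goes back to Fu\v c\'ik, Ne\v cas, Sou\v cek and Sou\v cek \cite{FNSS}. The device of adding a finite-rank operator is used by Simon \cite{Simon}.

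\subsection*{Tools}
None of the results mentioned so far is assumed. We use three standard facts of analysis.

\begin{enumerate}
\item[(T1)] \emph{Analytic Sard theorem} \cite{SS}. A real-analytic function on an open subset of $\R^m$ takes only finitely many values on any compact set of critical points.

\item[(T2)] \emph{Analytic inverse function theorem} \cite[Chapter 4]{BT}. A real-analytic map between open subsets of Banach spaces has a real-analytic local inverse near any point where its derivative is invertible.

\item[(T3)] \emph{Linear Schauder theory} \cite[Chapter 6]{GT}. Let $L$ be a real scalar second-order linear elliptic operator with $C^\alpha$ coefficients on a closed manifold $N$, where $0<\alpha<1$. Then $L\colon C^{2,\alpha}\to C^\alpha$ is Fredholm of index zero, and
$\|u\|_{C^{2,\alpha}}\le C(\|Lu\|_{C^\alpha}+\|u\|_{C^0})$.
Here $C$ depends only on $N$, $\alpha$, the ellipticity constant and the $C^\alpha$ norms of the coefficients.
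\end{enumerate}

The proof in \cite{TTXY} also uses (T2) and (T3), and (T1) is a consequence of the curve selection lemma used there. So no stronger tool has been brought in.

\section{The functional}

The functional \eqref{Phi} is defined on all hypersurfaces and does not depend on the sign of $\nu$. On a minimal hypersurface it equals the mean of $S$.

\begin{lemma}\label{crit}
If $M$ is minimal and $c=f_3/(n+S)$ is constant on $M$, then the first variation of $\Phi$ vanishes for every smooth variation of $M$.
\end{lemma}

\begin{proof}
Since $\Phi$ does not depend on the parametrization, we may assume that the position vector $X$ has initial velocity $X'=\phi\nu$. Differentiating $|\nu|=1$, $\nu\perp X$ and $\nu\perp dX$ gives $\nu'=-\nabla\phi-\phi X$. Differentiating $d\nu=-dX\circ A$ and taking tangential parts then gives $A'=\nabla^2\phi+\phi(I+A^2)$. As $H=0$, we have
\[
H'=\Delta\phi+(n+S)\phi,\qquad
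S'=2\langle A,\nabla^2\phi\rangle+2f_3\phi,\qquad
(d\mu)'=-H\phi\,d\mu=0 .
\]
Also $\Div A=\nabla H=0$ by the Codazzi equation. Using $H=0$ once more, the derivative of the integrand in \eqref{Phi} is
\[
S'-2cH'=2\langle A,\nabla^2\phi\rangle-2c\,\Delta\phi
=2\Div\big(A\nabla\phi-c\nabla\phi\big),
\]
which has integral zero.
\end{proof}

\section{Graphs over a common hypersurface}

Let $\cM$ be the set of minimal hypersurfaces with $S\le\Lambda$. Fix $r\in(0,\pi/8)$ with $\cot4r>\sqrt\Lambda$. For $M\in\cM$, let $\delta$ be the signed distance to $M$, positive on the side into which $\nu$ points, and put
\[
E(x,t)=\cos t\;x+\sin t\;\nu(x),\qquad x\in M,\quad t\in\R .
\]

\begin{lemma}\label{tube}
The map $E$ is a diffeomorphism from $M\times[-3r,3r]$ onto $\{|\delta|\le3r\}$, and $\delta(E(x,t))=t$ there. On this set $|\nabla\delta|=1$, and the eigenvalues of $\nabla^2\delta$ have absolute value at most $\cot r$.
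\end{lemma}

\begin{proof}
Write the principal curvatures at $x$ as $\tan\theta_i$ with $|\theta_i|<\pi/2-4r$, and let $e_i$ be orthonormal principal directions. The unit vector $\nu_t=\partial_tE$ is orthogonal to the $e_i$, and
\[
dE(e_i)=\frac{\cos(\theta_i+t)}{\cos\theta_i}\,e_i,\qquad
d\nu_t(e_i)=-\frac{\sin(\theta_i+t)}{\cos\theta_i}\,e_i .
\]
So $E$ is a local diffeomorphism for $|t|<4r$, and the immersion $E(\cdot,t)$ has unit normal $\nu_t$ and principal curvatures $\tan(\theta_i+t)$. Their sum is strictly increasing in $t$ and vanishes at $t=0$. Hence
\begin{equation}\label{sign}
\text{the mean curvature of $E(\cdot,t)$ with respect to $\nu_t$ has the sign of $t$.}
\end{equation}

Suppose that $E$ is not injective on $M\times[-3r,3r]$. Since $E$ is locally injective, the pairs $p\ne q$ in this set with $E(p)=E(q)$ form a compact set. So there is a least $\rho$ for which $M\times[-\rho,\rho]$ contains such a pair, say with $E(p)=E(q)=z$. We have $\rho>0$ because $M$ is embedded, and $E$ is injective on $T=M\times(-\rho,\rho)$.

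Take small disjoint open neighbourhoods $U_p$ of $p$ and $U_q$ of $q$. The open sets $E(U_p\cap T)$ and $E(U_q\cap T)$ are disjoint and both have $z$ in their closure, so neither contains $z$. Thus $p,q\in\partial T$, and near $z$ these sets are smooth domains that touch from outside. In suitable normal coordinates $(y,y_{n+1})$ at $z$, they are $\{y_{n+1}<v(y)\}$ and $\{y_{n+1}>w(y)\}$, where $v\le w$ and both functions vanish at $0$ together with their gradients. By \eqref{sign}, the mean curvature vector of each boundary points strictly out of its domain. This says that $\Delta v(0)>0>\Delta w(0)$, which is impossible because $w-v$ has a minimum at $0$. So $E$ is injective on $M\times[-3r,3r]$.

Every point $z$ of the sphere equals $E(x,\delta(z))$ for a nearest point $x\in M$, and $|\delta(E(x,t))|\le|t|$ for all $x$ and $t$. With injectivity, this proves the first assertion. It follows that $\nabla\delta=\nu_t$ and that $\nabla^2\delta$ has eigenvalues $0$ and $-\tan(\theta_i+t)$, where $|\theta_i+t|<\pi/2-r$.
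\end{proof}

\begin{lemma}\label{graph}
Every sequence in $\cM$ has a subsequence $M_1,M_2,\dots$ such that, with $N=M_1$ and $E$ the map associated with $N$,
\[
M_j=\{E(x,u_j(x)):x\in N\}
\]
for smooth functions $u_j\colon N\to(-r,r)$ that are uniformly bounded in $C^2(N)$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\chi\colon\R\to\R$ with $\chi(t)=t$ for $|t|\le r$ and $\chi'(t)=0$ for $|t|\ge2r$. Put $\eta_j=\chi\circ\delta_j$, where $\delta_j$ is the signed distance to $M_j$. By Lemma~\ref{tube}, the $\eta_j$ are smooth and uniformly bounded in $C^2(\Sph^{n+1})$. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence and relabel so that
\[
|\eta_j-\eta_1|<r,\qquad |\nabla\eta_j-\nabla\eta_1|<\tfrac12\qquad\text{for all }j .
\]
Then $M_j=\{\eta_j=0\}$ lies in $\{|\eta_1|<r\}=E(N\times(-r,r))$. On $N\times[-r,r]$ put $\zeta_j=\eta_j\circ E$. Since $\zeta_1(x,t)=t$,
\[
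\zeta_j(x,-r)<0<\zeta_j(x,r),\qquad \partial_t\zeta_j>\tfrac12 .
\]
So $\zeta_j(x,\cdot)$ has exactly one zero $u_j(x)$, and $u_j$ is smooth by the implicit function theorem. The $\zeta_j$ are uniformly bounded in $C^2$ and $\partial_t\zeta_j>\frac12$, so differentiating $\zeta_j(x,u_j(x))=0$ once and twice bounds $u_j$ in $C^2$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Suppose that there are $M_j\in\cM$, $j\ge1$, each with $f_3/(n+S)$ constant, for which the numbers $\Phi(M_j)$ are pairwise distinct. By Lemma~\ref{graph} we may assume that they are the graphs of functions $u_j$ over $N$.

\subsection*{Step 1: $H$ and $\Phi$ are analytic on graphs}
Let $\alpha=1/2$ and $U=\{u\in C^{2,\alpha}(N):\max|u|<2r\}$. For $u\in U$, let $H(u)\in C^\alpha(N)$ and $\Phi(u)\in\R$ be the mean curvature and the value of \eqref{Phi} for the graph $X(x)=E(x,u(x))$. In local coordinates, its metric and second fundamental form are
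\[
g_{ik}=\langle\partial_iX,\partial_kX\rangle,\qquad
h_{ik}=\frac{\langle\partial_i\partial_kX,\xi\rangle}{|\xi|},\qquad
\text{where }\ \xi=\partial_tE-g^{ik}\,\partial_iu\,\partial_kX .
\]
Here $\xi$ is the component of $\partial_tE$ normal to the graph, so $\xi\neq0$. Second derivatives of $u$ enter $h_{ik}$ only through the term $|\xi|\,\partial_i\partial_ku$. Hence
\begin{equation}\label{quasi}
H(u)=a^{ik}(x,u,\nabla u)\,\nabla_i\nabla_ku+b(x,u,\nabla u),
\end{equation}
where $a^{ik}$ and $b$ are smooth and $a^{ik}=|\xi|\,g^{ik}$ is positive definite.

The shape operator $g^{-1}h$, the density $\sqrt{\det g}$ and the integrand of \eqref{Phi} are built from $u$, its first two derivatives and fixed smooth functions. The only operations used are sums, products, sine, cosine, and real powers of the positive functions $\det g$, $|\xi|^2$ and $n+S$. Each of these is given locally by a convergent power series in the Banach algebra $C^\alpha$. Summing over a finite partition of unity, we see that $H\colon U\to C^\alpha(N)$ and $\Phi\colon U\to\R$ are real analytic.

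By Lemma~\ref{crit}, $D\Phi(u_j)v=0$ for every smooth $v$. This derivative is the integral of a linear expression in $v,\nabla v,\nabla^2v$ with smooth coefficients, so by approximation in $C^2$ it vanishes for all $v\in C^{2,\alpha}$. Thus
\begin{equation}\label{both}
H(u_j)=0\qquad\text{and}\qquad D\Phi(u_j)=0 .
\end{equation}

\subsection*{Step 2: convergence}
By \eqref{quasi} and the $C^2$ bound, $H(u_j)=0$ is a linear equation for $u_j$ that is elliptic uniformly in $j$, with coefficients and right-hand side uniformly bounded in $C^1$. By (T3), the $u_j$ are bounded in $C^{2,3/4}$. After passing to a subsequence, $u_j\to u_\infty$ in $C^{2,\alpha}$. Since $|u_\infty|\le r$, we have $u_\infty\in U$.

\subsection*{Step 3: Sard's theorem}
By \eqref{quasi}, $L=DH(u_\infty)$ is elliptic with $C^\alpha$ coefficients, so it is Fredholm of index zero. Hence there is a bounded linear map $P\colon C^{2,\alpha}\to C^\alpha$ with finite-dimensional range $V$ such that $L+P$ is invertible. (Let $P$ map $\ker L$ isomorphically onto a complement of the range of $L$, and vanish on a closed complement of $\ker L$.)

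By (T2), the restriction of $H+P$ to a neighbourhood of $u_\infty$ has an analytic inverse $\Psi$, defined on an open set $O\subset C^\alpha(N)$. Since $H(u_j)=0$, the points
\[
z_j=(H+P)(u_j)=Pu_j
\]
lie in $V$. They converge to $z_\infty=(H+P)(u_\infty)\in V\cap O$, and $\Psi(z_j)=u_j$ for large $j$.

Now $F=\Phi\circ\Psi|_{V\cap O}$ is a real-analytic function of finitely many variables. For large $j$, \eqref{both} and the chain rule show that $z_j$ is a critical point of $F$, and $F(z_j)=\Phi(M_j)$. Together with $z_\infty$, these points form a compact set of critical points on which $F$ takes infinitely many values. This contradicts (T1), and proves Theorem~\ref{B}.

If $S$ and $f_3$ are constant, then $f_3/(n+S)$ is constant and the mean of $S$ is $S$ itself. So Theorem~\ref{A} follows. \qed

\end{document}
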